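# The bundle of controlled rough paths at every Hölder exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Hölder exponent $\alpha\in(0,1)$ we determine where the spaces of controlled rough paths form a continuous field of Banach spaces, and where they form a smooth vector bundle. If $1/\alpha$ is not an integer, they form a polynomially trivial bundle over an analytic Banach manifold. If $1/\alpha$ is an integer, the family is continuous exactly at the uniformly rough paths, and over these it is analytically trivial. In this critical case we also identify the points at which the space of rough paths is a manifold. Both sets are open and dense. The results hold for branched and weakly geometric rough paths of any order.

## 1. Introduction and statement of results

A rough path in the sense of Lyons [Lyo98] is a path together with a choice of its iterated integrals. Gubinelli's controlled paths [Gub04, Gub10] are the functions which can be integrated against it. The $\alpha$-Hölder rough paths form a nonlinear metric space $\mathscr C^\alpha$, and over each point $X$ of this space lies the Banach space $\mathscr D^\alpha_X$ of controlled paths. One expects these spaces to assemble into a vector bundle [Ina19].

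Ghani Varzaneh, Riedel, Schmeding and Tapia [GRST22] proved that the separable spaces $\mathscr D^{\alpha,\beta}_X$, obtained by closing $\mathscr D^\alpha_X$ in the $\beta$-Hölder norm for $\beta<\alpha$, form a continuous field of Banach spaces. They assume throughout that $1/\alpha\notin\mathbb N$, and they leave open the existence of a smooth structure.

Away from integer exponents, the topology is well understood. Building on the Lyons–Victoir theorem [LV07], Tapia and Zambotti [TZ20] parametrised $\mathscr C^\alpha$ by a Banach space, and Broux and Zambotti [BZ22] made such a parametrisation bicontinuous. Friz and Hairer trivialised the bundle at level two [FH20, Remark 4.8]. Bailleul and Hoshino [BH21] obtained locally bi-Lipschitz parametrisations of models and modelled distributions for general regularity structures. Differential calculus in the rough path or the model is studied in [QT11, GL26, Kal26].

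These parametrisations break down at the *critical* exponents $\alpha=1/N$, which include $\alpha=1/2$. There the sewing lemma loses a logarithm, and the loss is unavoidable [BZ22]. The underlying accumulation of area across scales also obstructs local lifts [CF26]. To our knowledge, the structure of the bundle at these exponents has not been described.

In the present paper we treat all exponents. The total space carries the usual ("flat") metric, which compares rough paths, initial values and remainders. Continuity and triviality are defined in 2.4. We begin with the non-critical case, where only the polynomial structure goes beyond the works just cited.

**Theorem 1.1.** *Let $1/\alpha\notin\mathbb N$. Then $\mathscr C^\alpha$ is a closed analytic submanifold of the ambient space of two-parameter functions. It has a global chart onto $\ell^\infty$ which is polynomial with polynomial inverse. The family $(\mathscr D^\alpha_X)$ is polynomially trivial over $\mathscr C^\alpha$, with fibre $\ell^\infty$.*

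Now let $\alpha=1/N$. We call $X$ *uniformly rough* if its components $\pi_jX$ of degree $j<N$ satisfy
$$\inf_{I}\ \max_{1\le j<N}\ \sup_{[s,t]\subset I}\frac{|\pi_jX_{s,t}|}{|I|^{j\alpha}}>0,$$
where $I$ runs over all intervals. This is a relative of the Hölder roughness of Hairer and Pillai [HP13]. The analogous condition for the adjoint representation defines the *regular* rough paths (Definition 2.5). For $\alpha=1/2$, regularity means that for some $c>0$ there is no interval $I$ on which the path stays within $c|I|^{1/2}$ of an affine subspace of codimension two. Our main result is the following.

**Theorem 1.2.** *Let $\alpha=1/N$ with $N\ge2$.*

1. *The family $(\mathscr D^\alpha_X)$ is continuous at $X$ if and only if $X$ is uniformly rough. Over the set of all uniformly rough paths it is analytically trivial, with fibre $\ell^\infty$.*
2. *If $X$ is regular, then $\mathscr C^\alpha$ is an analytic submanifold near $X$. Otherwise it is not even a $C^1$ submanifold near $X$.*
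3. *The uniformly rough paths and the regular paths both form open dense subsets of $\mathscr C^\alpha$.*

The separable spaces do not see this obstruction.

**Theorem 1.3.** *For all $0<\beta<\alpha<1$, the family $(\mathscr D^{\alpha,\beta}_X)$ is a trivial bundle over $\mathscr C^\alpha$ with fibre $c_0$.*

We list some consequences.

- The full spaces $\mathscr D^\alpha_X$ form a continuous field in the flat topology **if and only if** $1/\alpha\notin\mathbb N$. Indeed, at a critical exponent no limit of lifts of smooth paths is uniformly rough.
- At a critical exponent, the controlled paths form an analytic vector bundle over a Banach manifold on an explicit open dense set. They do not form a $C^1$ vector bundle near any other point.
- Theorem 1.3 upgrades the continuous field of [GRST22] to a trivial bundle and removes the restriction on $\alpha$.

The article is organised as follows. Section 2 fixes notation. In Section 3 we identify $\mathscr D^\alpha_X$ with the kernel of an operator on bounded functions on the dyadic tree. Section 4 studies this operator and proves Theorems 1.1, 1.3 and 1.2(1). Section 5 treats the base space at critical exponents.

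## 2. Branched rough paths

**2.1.** Let $\mathcal H$ be the Connes–Kreimer Hopf algebra on $d\ge1$ letters, or the shuffle Hopf algebra on $d\ge2$ letters. These give branched and weakly geometric rough paths, respectively. Fix $N\ge1$ and $0<\alpha\le1/N$. In the theorems $N=\lfloor1/\alpha\rfloor$. We allow smaller exponents in order to pass from $\alpha$ to $\beta$ without changing $N$.

Let $\mathcal A=\bigoplus_{j=0}^N\mathcal H_j^*$, with the convolution product truncated above degree $N$ and written as juxtaposition. It contains the graded Lie algebra $\mathfrak g=\bigoplus_{j=1}^N\mathfrak g_j$ of truncated infinitesimal characters and the group $G=\exp\mathfrak g$. Every $\mathfrak g_j$ is non-zero.

All graded spaces carry Euclidean norms for which the graded pieces are orthogonal. We write $\pi_j$ for the projection onto weight $j$, and $\delta_\theta=\sum_j\theta^j\pi_j$. On $\mathcal A$, weight means degree. Put
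$$\mathfrak m=[\mathfrak g,\mathfrak g]\cap\mathfrak g_N,\qquad \mathfrak g'=\mathfrak g_{<N}\oplus\mathfrak m,\qquad \mathfrak n=\mathfrak g_N\cap\mathfrak m^\perp .$$
Then $\mathfrak g=\mathfrak g'\oplus\mathfrak n$ is a sum of ideals and $\mathfrak n$ is central. For $N\ge2$ we have $\mathfrak m\neq0$, except in the branched case with $(N,d)=(2,1)$. This is because $\mathfrak g$ is free nilpotent in the shuffle case, and in the branched case a single node commutes with no other tree.

**2.2.** The letter $V$ denotes one of the following right $G$-modules, graded by the weights $1,\dots,N$.

- $H=\bigoplus_{k<N}\mathcal H_k$, where $\mathcal H_k$ has weight $N-k$ and $\langle h,z\cdot x\rangle=\langle xh,z\rangle$ for $h\in\mathcal A$. This action is linear in $x$ and is defined for all $x\in\mathcal A$. Note that $H_N=\mathbb R\mathbf 1$.
- $\mathfrak g$ or $\mathfrak g'$, with $z\cdot x=x^{-1}zx$.

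In each case $\delta_\theta(z\cdot x)=\delta_\theta z\cdot\delta_\theta x$, and $z\mapsto z\cdot x-z$ strictly raises weights. In particular, $G$ fixes $V_N$.

**2.3.** We work on $[0,1]$. For a space $V$ with weights $1,\dots,N$, let $\mathcal B(V)$ be the Banach space of Borel maps $F:\{0\le s\le t\le1\}\to V$ which vanish on the diagonal and satisfy
$$\|F\|=\max_j\sup_{s<t}\frac{|\pi_jF_{s,t}|}{(t-s)^{j\alpha}}<\infty .$$
The ambient space is $\mathcal B=1+\mathcal B(\mathcal A_{\ge1})$, and we write $\|X\|$ for $\|X-1\|$. The space $\mathscr C^\alpha$ consists of the $G$-valued $X\in\mathcal B$ satisfying Chen's relation $X_{s,t}=X_{s,u}X_{u,t}$.

For an interval $I=[s_I,t_I]$ with left and right halves $I^-,I^+$, we set
$$F_I=F_{s_I,t_I},\qquad \hat F_I=\delta_{|I|^{-\alpha}}F_I,\qquad F^I_{s,t}=\delta_{|I|^{-\alpha}}F_{s_I+s|I|,\,s_I+t|I|}.$$
Thus $\|F^I\|\le\|F\|$. Constants $C$ and $O(\cdot)$ depend only on $\mathcal H$, $N$, $\alpha$ and an upper bound for the norms of the rough paths involved.

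Polynomial maps between Banach spaces are understood to be continuous. A map into one of our function spaces is polynomial as soon as its scalar coordinates are polynomials of bounded degree and it is bounded on bounded sets. A polynomial map with a polynomial left inverse is an embedding onto a closed, split analytic submanifold.

**2.4.** A *cocycle* over $X\in\mathscr C^\alpha$ is an element $R\in\mathcal B(V)$ with
$$R_{s,t}=R_{s,u}\cdot X_{u,t}+R_{u,t}\qquad(s\le u\le t).\tag{2.1}$$
Rough paths and cocycles are automatically continuous. A path $Z:[0,1]\to H$ is *controlled* by $X$ if its remainder $R_{s,t}=Z_t-Z_s\cdot X_{s,t}$ belongs to $\mathcal B(H)$. The map $Z\mapsto(Z_0,R)$ identifies $\mathscr D^\alpha_X$ with the subspace of
$$\mathcal V=H\times\mathcal B(H)$$
on which $R$ is a cocycle. The flat metric is the one induced by $\mathscr C^\alpha\times\mathcal V$. These are the spaces and topologies of [GRST22].

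The family $(\mathscr D_X^\alpha)$ is *continuous at $X$* if, whenever $Z\in\mathscr D^\alpha_X$ and $X^m\to X$, there are $Z^m\in\mathscr D^\alpha_{X^m}$ converging to $Z$ in $\mathcal V$.

It is *analytically trivial* over $\mathscr U\subset\mathscr C^\alpha$ with fibre $\mathcal F$ if there are bounded operators $\Phi_X:\mathcal F\to\mathcal V$ and $\Psi_X:\mathcal V\to\mathcal F$, analytic in operator norm on a neighbourhood of $\mathscr U$ in $\mathcal B$, such that
$$\Phi_X\mathcal F=\mathscr D^\alpha_X,\qquad\Psi_X\Phi_X=\mathrm{id}\qquad(X\in\mathscr U).$$
It is *polynomially trivial* if $\Phi$ and $\Psi$ are polynomial on $\mathcal B$.

The continuous sections of a trivial family form a continuous field in the sense of [Dix77]. Conversely, the sections of a continuous field have dense values in each fibre. So if these sections are continuous for the flat metric, the family is continuous at every point.

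**Definition 2.5.** Let $N\alpha=1$ with $N\ge2$, and let $V=H$ or $V=\mathfrak g'$. Extend functionals $\lambda\in V_N^*$ by zero on $V_{<N}$. For $Y\in\mathscr C^\alpha$ put
$$\eta_V(Y,\lambda)=\sup_{s\le t,\ |z|\le1}|\lambda(z\cdot Y_{s,t})-\lambda(z)|,\qquad\eta_V(Y)=\inf_{|\lambda|=1}\eta_V(Y,\lambda).$$
We call $X$ *$V$-rough* if $\inf_I\eta_V(X^I)>0$. Being $H$-rough is the same as being uniformly rough. We call $X$ *regular* if it is $\mathfrak g'$-rough; this is vacuous when $\mathfrak m=0$.

On bounded sets, $\eta_V(Y,\lambda)$ is Lipschitz in $Y$ for the uniform distance, uniformly over $|\lambda|=1$. Hence $V$-roughness is an open condition. By homogeneity,
$$\eta_V(Y^J,\lambda)\le|J|^{-1}\eta_V(Y,\lambda).\tag{2.2}$$
So it suffices to test $V$-roughness on the dyadic intervals of lengths $2^{-nk}$, $n\geq0$, for any fixed $k\ge1$. If $\mathfrak m\ne0$, then $\eta_{\mathfrak g'}\le C\eta_H$, because $\pi_NY$ acts trivially. In that case regular paths are uniformly rough.

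## 3. A dyadic description

### 3.1. From dyadic intervals to all intervals

Let $\mathbb D$ be the set of closed dyadic subintervals of $[0,1]$, and let $\ell^\infty(V)$ be the space of bounded maps $\mathbb D\to V$. We call $\hat F=(\hat F_I)_{I\in\mathbb D}$ the *dyadic data* of $F$. Let $\mathcal J(s,t)$ be the set of maximal dyadic intervals contained in $[s,t]$. It contains at most two intervals of each length, so
$$\sum_{J\in\mathcal J(s,t)}|J|^{j\alpha}\le C(t-s)^{j\alpha}\qquad(1\le j\le N).\tag{3.1}$$
For $\ell\in\ell^\infty(\mathfrak g)$ define the time-ordered product $P(\ell)_{s,t}=\prod_{J\in\mathcal J(s,t)}\delta_{|J|^\alpha}e^{\ell_J}$. Put
$$\mathcal Z=\{\ell\in\ell^\infty(\mathfrak g):\ e^{\ell_I}=\delta_{2^{-\alpha}}(e^{\ell_{I^-}}e^{\ell_{I^+}})\text{ for all }I\in\mathbb D\}.$$

**Lemma 3.1.** *The map $P:\ell^\infty(\mathfrak g)\to\mathcal B$ is polynomial and has a polynomial left inverse $\kappa$. Moreover $P(\mathcal Z)=\mathscr C^\alpha$.*

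*Proof.* Expand the product. Its component of weight $j$ is a finite sum of multilinear series, each of which is $O((t-s)^{j\alpha})$ by (3.1). So $P$ is polynomial. Let $\kappa(X)_I$ be the orthogonal projection of $\log\hat X_I$ onto $\mathfrak g$. Then $\kappa P=\mathrm{id}$.

If $X\in\mathscr C^\alpha$, Chen's relation gives $\kappa(X)\in\mathcal Z$ and, by continuity, $X=P\kappa(X)$. Conversely, let $\ell\in\mathcal Z$. For dyadic rationals $s<t$, the product has the same value over every finite dyadic partition of $[s,t]$. Thus $P(\ell)$ satisfies Chen's relation at dyadic rational times. By the bounds it extends from these times to some $X\in\mathscr C^\alpha$. Then $\kappa(X)=\ell$, and so $P(\ell)=X$. ∎

For $X\in\mathscr C^\alpha$ and $\rho\in\ell^\infty(V)$ define
$$(T_X\rho)_I=\delta_{2^{-\alpha}}\big(\rho_{I^-}\cdot\hat X_{I^+}+\rho_{I^+}\big)-\rho_I,\qquad(E_X\rho)_{s,t}=\sum_{J\in\mathcal J(s,t)}(\delta_{|J|^\alpha}\rho_J)\cdot X_{t_J,t}.$$

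**Lemma 3.2.** *The operator $E_X:\ell^\infty(V)\to\mathcal B(V)$ has norm at most $C$. The map $R\mapsto\hat R$ is an isomorphism from the cocycles over $X$ onto $\ker T_X$, with inverse $E_X$. For $V=H$, both $T_X$ and $E_X$ are bounded affine functions of $X\in\mathcal B$.*

*Proof.* The component of weight $k$ of a summand is at most $C\|\rho\|_\infty\sum_{j=1}^k|J|^{j\alpha}(t-s)^{(k-j)\alpha}$. Now (3.1) gives the bound, and the last assertion follows from the formulas.

The equation $T_X\hat R=0$ is (2.1) at the midpoints of dyadic intervals. Iterating (2.1) and using continuity gives $R=E_X\hat R$ for every cocycle. Conversely, if $T_X\rho=0$, then $E_X\rho$ satisfies (2.1) at dyadic rational times, as in the previous proof. It extends from these times to a cocycle with dyadic data $\rho$. ∎

### 3.2. Local perturbations

In this subsection $N\alpha=1$. For bounded measurable $g:[0,1]\to V$ put
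$$(U_Xg)_{s,t}=\int_s^tg_r\cdot X_{r,t}\,dr,\qquad L_Xg=(U_Xg)_{0,1}.$$
Then $U_Xg$ is a cocycle. If $g$ is $\mathfrak g$-valued, we also use the translation of $X$ by $g$ (compare [Lyo98, GL26]):
$$X[g]_{s,t}=X_{s,t}+\sum_{n=1}^N\int_{s<r_1<\dots<r_n<t}X_{s,r_1}g_{r_1}X_{r_1,r_2}\cdots g_{r_n}X_{r_n,t}\,dr.\tag{3.2}$$
This equals $X_{0,s}^{-1}\gamma_s^{-1}\gamma_tX_{0,t}$, where $\dot\gamma_r=\gamma_rX_{0,r}g_rX_{0,r}^{-1}$ and $\gamma_0=1$. Hence $X[g]\in\mathscr C^\alpha$. The map $g\mapsto X[g]$ is polynomial, and its derivative at $g$ is
$$f\mapsto X[g]\,U_{X[g]}f.\tag{3.3}$$
Moreover, $X_{0,1}^{-1}X[g]_{0,1}$ is the time-ordered exponential of $r\mapsto g_r\cdot X_{r,1}$. Therefore
$$\log(X_{0,1}^{-1}X[g]_{0,1})=L_Xg+\tfrac12\iint_{r<r'}[g_r\cdot X_{r,1},g_{r'}\cdot X_{r',1}]\,dr\,dr'+(\text{terms of degree}\ge3\text{ in }g).\tag{3.4}$$
This element lies in $\mathfrak g'$ if $g$ takes values in $\mathfrak g'$.

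We transplant $g$ to an interval $I$ by setting $g^{(I)}_{s_I+r|I|}=|I|^{-1}\delta_{|I|^\alpha}g_r$, and $g^{(I)}=0$ outside $I$. Then
$$(U_Xg^{(I)})^I=U_{X^I}g,\qquad X[g^{(I)}]^I=X^I[g].$$

**Lemma 3.3.** *Let $X\in\mathscr C^\alpha$ and $I\in\mathbb D$, and let $\rho$ be the dyadic data of $U_Xg^{(I)}$.*

1. *We have $\rho_I=L_{X^I}g$. If this vanishes, then $\rho_J=0$ for all $J\not\subset I$.*
2. *If $g$ takes values in $V_{<N}$, then $|\rho_J|\le C\|g\|_\infty(|J|/|I|)^\alpha$ for $J\subset I$. The same bound holds for the dyadic data of $X[g^{(I)}]-X$ if $g$ takes values in $\mathfrak g_{<N}$ and $\|g\|_\infty\le1$.*
3. *For $\mathfrak g$-valued $g$ we have $\|X[g^{(I)}]-X\|\le C\|X^I[g]-X^I\|$.*

*Proof.* Write $R=U_Xg^{(I)}$ and $F=X[g^{(I)}]-X$. Both vanish on intervals which do not overlap $I$. If $[s,t]\cap I=[s',t']$, then $R_{s,t}=R_{s',t'}\cdot X_{t',t}$ and $F_{s,t}=X_{s,s'}F_{s',t'}X_{t',t}$. This gives (1) and (3).

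For (2) we may rescale to $I=[0,1]$. Every component of $R_J$ is $O(\|g\|_\infty|J|)$, and $|J|\le|J|^{(j+1)\alpha}$ for $j<N$. The component of weight $N$ involves a component of $X$ of positive weight, so it gains a further factor $|J|^\alpha$. The same applies to the term $n=1$ of (3.2). The remaining terms are $O(\|g\|_\infty|J|^2)$. ∎

**Lemma 3.4.** *If $X$ is not $V$-rough, there are a unit functional $\lambda\in V_N^*$ and pairwise disjoint $I_m\in\mathbb D$ with $\eta_V(X^{I_m},\lambda)\le4^{-m}$.*

*Proof.* By compactness of the unit sphere, there are $\lambda$ and $J_n\in\mathbb D$ with $\eta_V(X^{J_n},\lambda)\to0$. By (2.2) we may shrink the $J_n$ slowly, so that also $|J_n|\to0$. Along a subsequence they converge to a point. Replace each $J_n$ by one of its quarters which avoids this point, and pass to a further subsequence. ∎

## 4. Banach bundles of controlled rough paths

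### 4.1. Non-critical exponents

Here we use the midpoint differences
$$W\rho=\big(\rho_{[0,1]},\,(\rho_{I^-}-\rho_{I^+})_{I\in\mathbb D}\big)\in V\times\ell^\infty(V).$$
These are Ciesielski's coordinates [Cie60], and the recursions below are variants of those in [LV07, TZ20, BZ22].

*Proof of Theorem 1.1.* We use only that $N\alpha<1$.

*The base.* Prescribe $W\ell=(y,w)$. By the Baker–Campbell–Hausdorff formula, $\ell$ satisfies the equations defining $\mathcal Z$ exactly when
$$\pi_j\ell_{I^\pm}=2^{j\alpha-1}\pi_j\ell_I-\tfrac12B_j(\ell_{I^-},\ell_{I^+})\mp\tfrac12\pi_jw_I .$$
Here $B_j$ is a polynomial in the components of weight less than $j$. We solve by induction on $j$, and for each $j$ downwards from $\ell_{[0,1]}=y$. Since $2^{j\alpha-1}<1$, the unique solution is bounded, and it is polynomial in $(y,w)$. Thus $P\circ(W|_{\mathcal Z})^{-1}$ is a polynomial parametrisation of $\mathscr C^\alpha$ by $\mathfrak g\times\ell^\infty(\mathfrak g)\cong\ell^\infty$. It has the polynomial left inverse $W\kappa$.

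*The fibres.* Consider the operator
$$M_X=(T_X,W):\ell^\infty(H)\to\ell^\infty(H)\times H\times\ell^\infty(H).$$
For $X=1$, the equation $M_1\rho=(c,y,w)$ reads
$$\rho_{[0,1]}=y,\qquad\pi_j\rho_{I^\pm}=2^{j\alpha-1}\pi_j(\rho_I+c_I)\mp\tfrac12\pi_jw_I.$$
So $M_1$ is invertible and its inverse preserves weights. The operator $K_X=M_1^{-1}(M_X-M_1)$ strictly raises weights, hence $K_X^N=0$. It follows that $M_X^{-1}=\sum_{n<N}(-K_X)^nM_1^{-1}$ is polynomial in $X\in\mathcal B$. By Lemma 3.2,
$$\Phi_X(z,y,w)=\big(z,E_XM_X^{-1}(0,y,w)\big),\qquad\Psi_X(z,R)=(z,W\hat R)\tag{4.1}$$
is a polynomial trivialisation with fibre $H\times H\times\ell^\infty(H)\cong\ell^\infty$. ∎

*Proof of Theorem 1.3.* Keep $N=\lfloor1/\alpha\rfloor$. Since $N\beta<1$, we may use (4.1) at the exponent $\beta$. The inclusion $\mathscr C^\alpha\subset\mathscr C^\beta$ is continuous. So it suffices to show that $\Psi_X$ maps $\mathscr D^{\alpha,\beta}_X$ onto $H\times H\times c_0(\mathbb D;H)$.

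If $Z\in\mathscr D^\alpha_X$, its coordinates satisfy $w_I=O(|I|^{\alpha-\beta})$, so they lie in $c_0$. Conversely, suppose that $w$ is finitely supported. For all small $I$ we then have $R_{I^-}=R_{I^+}$, and (2.1) gives $R_I=R_{I^\pm}\cdot(1+X_{I^+})$. Since $X_{I^+}=1+O(|I|^\alpha)$,
$$\frac{|R_{I^\pm}|}{|I^\pm|}\le(1+C|I|^\alpha)\frac{|R_I|}{|I|}.$$
The product of these factors converges, so $R_I=O(|I|)$. As $N\alpha\le1$, Lemma 3.2 shows that $Z\in\mathscr D^\alpha_X$. Taking closures finishes the proof. ∎

### 4.2. Critical exponents: trivialisation

From now on $N\alpha=1$ and $N\ge2$. The recursion above is no longer contractive in weight $N$. We compensate for this with the lower weights, using Kalman's controllability Gramian at every scale.

**Proposition 4.1.** *Let $V=H$ or $V=\mathfrak g'$. If $X$ is $V$-rough, then $T_X$ has a bounded right inverse $S_X$ on $\ell^\infty(V)$. For $V=H$, the map $X\mapsto S_X$ extends analytically to a neighbourhood in $\mathcal B$ of the set of uniformly rough paths.*

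*Proof.* For $Y\in\mathscr C^\alpha$ define $A_r:V_{<N}\to V$ by $A_rz=z\cdot Y_{r,1}$, and put
$$\Gamma_Y=\int_0^1A_rA_r^*\,dr .$$
Suppose that $\Gamma_Yy=0$ with $y\neq0$. Then $\lambda=\langle y,\cdot\rangle$ vanishes on $V_{<N}\cdot Y_{r,1}$ for every $r$. Taking $r=1$ gives $y\in V_N$. It follows that $\lambda$ is invariant under every $Y_{r,1}$, and hence under $Y_{s,t}=Y_{s,1}Y_{t,1}^{-1}$. So $\eta_V(Y)=0$.

By the Arzelà–Ascoli theorem, each set $\{Y:\|Y\|\le M,\ \eta_V(Y)\ge c\}$ with $c>0$ is compact for the uniform distance. Hence the inverses $\Gamma_{X^I}^{-1}$, $I\in\mathbb D$, exist and are uniformly bounded.

Given $I\in\mathbb D$ and $y\in V$, take $Y=X^I$ and $g_r=A_r^*\Gamma_Y^{-1}y$. This function takes values in $V_{<N}$, and $L_Yg=y$. Let $\rho^{I,y}$ agree with the dyadic data of $U_Xg^{(I)}$ on the subintervals of $I$, and let it vanish elsewhere. By Lemma 3.3,
$$\rho^{I,y}_I=y,\qquad|\rho^{I,y}_J|\le C\,|\Gamma_{X^I}^{-1}y|\,(|J|/|I|)^\alpha .\tag{4.2}$$
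By the cocycle identity, $T_X\rho^{I^+,y}$ vanishes at every interval except $I$, where it equals $\delta_{2^{-\alpha}}y$. Therefore
$$S_Xc=\sum_{I\in\mathbb D}\rho^{I^+,\,\delta_{2^\alpha}c_I}$$
satisfies $T_XS_Xc=c$. Each entry of this sum has finitely many terms, and (4.2) bounds them by a geometric series.

For $V=H$, these formulas and the estimate in (4.2) make sense for every $X\in\mathcal B$ for which $(\Gamma_{X^I})_I$ is invertible in the Banach algebra $\ell^\infty(\operatorname{End}H)$. This element is polynomial in $X$, so the condition is open. The operator $S_X$ is polynomial in $X$ and the inverse of this element, hence analytic. ∎

**Corollary 4.2.** *The family $(\mathscr D^\alpha_X)$ is analytically trivial over the set of uniformly rough paths, with fibre $\ell^\infty$. In particular, it is continuous at each of them.*

*Proof.* We use an absorption argument of Eilenberg–Pełczyński type. Let $J_n=[2^{-n},2^{1-n}]$ for $n\ge1$. For a bounded real sequence $a$, let $(\iota a)_I\in H_N=\mathbb R\mathbf 1$ be the average of $\sum_na_n1_{J_n}$ over $I$. Let $\jmath\rho=(\pi_N\rho_{J_n})_n$. Then $\jmath\iota=\mathrm{id}$. Also $T_X\iota=0$ for all $X$, because $\delta_{2^{-\alpha}}=\frac12$ on $H_N$.

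Fix an isomorphism $\ell^\infty\cong\ell^\infty(H)$, and use it to regard $\iota$ and $\jmath$ as operators on $\ell^\infty(H)$. Put $S'_X=(\mathrm{id}-\iota\jmath)S_X$. Then $T_XS_X'=\mathrm{id}$ and $\jmath S_X'=0$. These identities show that
$$\phi_X=\mathrm{id}+(\iota-S_X')T_X:\ \ker\jmath\to\ker T_X$$
is an isomorphism. Its inverse is the restriction of
$$\psi_X=\mathrm{id}+(S_X'-\iota)\jmath:\ \ell^\infty(H)\to\ker\jmath .$$
The space $\ker\jmath\cong\ell^\infty$ does not depend on $X$. Now take $\Phi_X(z,f)=(z,E_X\phi_Xf)$ and $\Psi_X(z,R)=(z,\psi_X\hat R)$. ∎

### 4.3. Critical exponents: failure of continuity

We use the lacunary pair which goes back to Young [You36]:
$$v_t=\sum_{n=1}^m2^{-n\alpha}\sin(2\pi2^nt),\qquad w_t=\sum_{n=1}^m2^{-n(1-\alpha)}\big(1-\cos(2\pi2^nt)\big).$$
Both functions vanish at $0$ and $1$. Write $v_{s,t}=v_t-v_s$, and let $\|\cdot\|_\gamma$ be the $\gamma$-Hölder seminorm. Uniformly in $m$,
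$$\|v\|_\alpha+\|w\|_{1-\alpha}\le C,\qquad|\dot v|\le C2^{m(1-\alpha)},\qquad|\dot w|\le C2^{m\alpha}.$$
For scalar two-parameter functions put $\Sigma_m(a,b)=\sum_{K\in\mathbb D,\,|K|>2^{-m}}a_{K^-}b_{K^+}$. Then
$$|\Sigma_m(a,b)|\le m\|a\|_\alpha\|b\|_{1-\alpha},\qquad\Sigma_m(v,w)=\pi m+O(1).\tag{4.3}$$
For the second formula, note that the sum telescopes to the left Riemann sum of mesh $2^{-m}$ for $\int_0^1v\,dw=\pi m$. The error is at most $2^{-m}\|\dot v\|_\infty\|\dot w\|_\infty$.

Fix $0\ne\xi\in\mathfrak g_{N-1}$. The following proposition completes the proof of Theorem 1.2(1). It shows that continuity already fails for one scalar component of the highest Gubinelli derivative.

**Proposition 4.3.** *Suppose that $X$ is not uniformly rough. Then there are $Z\in\mathscr D^\alpha_X$ and $X^m\to X$ in $\mathscr C^\alpha$ such that every sequence $Z^m\in\mathscr D^\alpha_{X^m}$ which is bounded in $\mathcal V$ satisfies*
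$$\liminf_{m\to\infty}\|\langle\xi,Z^m-Z\rangle\|_\alpha>0.$$

*Proof.* Take $I_m$ from Lemma 3.4 and write $Y=X^{I_m}$. The components of $Y-1$ of weight less than $N$ are $O(4^{-m})$.

*Step 1: the controlled path.* Choose $\zeta\in H_1$ with $\langle\xi,\zeta\rangle=1$. Since $v_1=v_0$, the vector $e=L_Y(\dot v\zeta)$ is $O(2^{-m})$. Put $g_r=\dot v_r\zeta-e\cdot Y_{r,1}^{-1}$. Then
$$L_Yg=0,\qquad(U_Yg)_{s,t}=v_{s,t}\zeta+O(2^{-m}(t-s)).$$
By Lemma 3.3(1), the dyadic data of $U_Xg^{(I_m)}$ are supported on subintervals of $I_m$. They are bounded uniformly in $m$. Their sum over $m$ therefore lies in $\ker T_X$. It defines $Z\in\mathscr D^\alpha_X$ with $Z_0=0$, whose remainder satisfies $R^{I_m}=U_Yg$. By (4.3),
$$\Sigma_m(\langle\xi,R^{I_m}\rangle,w)=\pi m+O(1).\tag{4.4}$$

*Step 2: the rough paths.* Let $\epsilon=m^{-1/2}$ and $X^m=X[(\epsilon\dot w\xi)^{(I_m)}]$. Put $\tilde Y=(X^m)^{I_m}$. Since $\xi$ has weight $N-1$, formula (3.2) gives
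$$\tilde Y_{s,t}=Y_{s,t}+\epsilon w_{s,t}\xi+\tfrac12\epsilon^2w_{s,t}^2\xi^2+O(\epsilon2^{-m}(t-s)),$$
and the last two terms lie in $\mathcal A_N$. Thus $\|\tilde Y-Y\|\le C\epsilon$. By Lemma 3.3(3), $X^m\to X$.

*Step 3: the obstruction.* Suppose that the remainders $R^m$ of $Z^m$ have norm at most $M$, and put $\tilde R=(R^m)^{I_m}$. Pairing (2.1) with the unit of $\mathcal A$ gives
$$\langle1,\tilde R_K-\tilde R_{K^-}-\tilde R_{K^+}\rangle=\langle\tilde Y_{K^+}-1,\tilde R_{K^-}\rangle=\epsilon\langle\xi,\tilde R_{K^-}\rangle w_{K^+}+O(4^{-m}M).$$
Sum over the fewer than $2^m$ dyadic intervals with $|K|>2^{-m}$. The left side telescopes and is at most $2M$ in modulus, because $|\langle1,\tilde R_K\rangle|\le M|K|$. Hence
$$|\Sigma_m(\langle\xi,\tilde R\rangle,w)|\le CM\sqrt m .$$
Finally, $\langle\xi,R^m-R\rangle$ is the increment of the path $\langle\xi,Z^m-Z\rangle$. Comparing with (4.4) and using (4.3), we obtain
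$$\pi m-C(1+M\sqrt m)\le Cm\,\|\langle\xi,Z^m-Z\rangle\|_\alpha .$$
Divide by $m$ and let $m\to\infty$. ∎

## 5. The space of rough paths at critical exponents

### 5.1. Regular and singular points

**Proposition 5.1.** *If $X$ is regular, then $\mathscr C^\alpha$ is a split analytic submanifold of $\mathcal B$ near $X$.*

*Proof.* By Lemma 3.1 it suffices to prove the corresponding statement for $\mathcal Z\subset\ell^\infty(\mathfrak g)$. Make the polynomial change of coordinates $e^{\ell_I}=\hat X_Ie^{\rho_I}$. Then $\mathcal Z$ is the zero set of
$$F(\rho)_I=\log\Big(e^{-\rho_I}\,\delta_{2^{-\alpha}}\big(e^{\rho_{I^-}\cdot\hat X_{I^+}}e^{\rho_{I^+}}\big)\Big).$$
This map splits along $\mathfrak g=\mathfrak g'\oplus\mathfrak n$.

On $\ell^\infty(\mathfrak g')$ its derivative at $0$ is $T_X$, which has a bounded right inverse by Proposition 4.1. The analytic implicit function theorem applies.

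On $\ell^\infty(\mathfrak n)$ the map is linear, and its kernel consists of the bounded dyadic martingales. This kernel is complemented. Indeed, a projection is obtained by averaging $\rho$ over the subintervals of $I$ of length $2^{-n}$ and taking a limit in $n$ along a free ultrafilter. ∎

For the converse, and for density, we need closed loops which enclose a prescribed area. Their use follows the second-order analysis of abnormal curves by Agrachev and Sarychev [AS96].

**Lemma 5.2.** *Let $\chi,\xi\in\mathfrak g$ be homogeneous, with weights adding up to $N$, and let $J\subset[0,1]$ be an interval. For every $Y\in\mathscr C^\alpha$ there is $g:[0,1]\to\mathfrak g_{<N}$, supported in $J$, with*
$$L_Yg=0,\qquad\iint_{r<r'}[g_r,g_{r'}]\,dr\,dr'=[\chi,\xi],$$
*and with $\|g\|_\infty$ bounded in terms of $|\chi|$, $|\xi|$ and $|J|$ only.*

*Proof.* First let $J=[0,1]$, and consider
$$g_r=\sum_{n=1}^{1+\dim\mathfrak g}c_n\big(\cos(2\pi nr)\chi+\sin(2\pi nr)\xi\big).$$
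By orthogonality, the double integral equals $\sum_nc_n^2(2\pi n)^{-1}[\chi,\xi]$. The linear system $L_Yg=0$ has more unknowns than equations. Normalise a non-zero solution so that $\sum_nc_n^2(2\pi n)^{-1}=1$. For general $J$, use the functions $|J|^{-1}g_{(r-s_J)/|J|}$ on $J$ instead. ∎

Dilations are automorphisms of $\mathcal B$ which preserve $\mathscr C^\alpha$ and regularity. In the rest of this section we may therefore assume that $\|X\|$ is as small as we like.

The next proposition completes the proof of Theorem 1.2(2).

**Proposition 5.3.** *If $X$ is not regular, then $\mathscr C^\alpha$ is not a $C^1$ submanifold of $\mathcal B$ near $X$.*

*Proof.* Take $\lambda$ and $I_m$ from Lemma 3.4, and extend $\lambda$ by zero on $\mathfrak n$. Choose homogeneous $\chi,\xi$ with $\lambda[\chi,\xi]=1$, with norms bounded independently of $\lambda$. For $Y\in\mathscr C^\alpha$ and $b\in\mathcal B(\mathfrak g)$ define
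$$\Omega^Y_m(b)=\sum_{K\in\mathbb D,\ |K|>2^{-m}}\lambda[b_{K^-}\cdot Y_{K^+},b_{K^+}].$$
This quadratic form has norm at most $Cm$.

*Step 1: bounded tangent vectors with large area.* Let $g$ be given by Lemma 5.2 for $Y$ and the interval $[0,1]$. The squares $K^-\times K^+$ with $|K|>2^{-m}$ tile $\{r<r'\}$ up to a set of area at most $2^{-m}$. Hence
$$\Omega_m^Y(U_Yg)=1+O(\|Y\|)+O(2^{-m}).\tag{5.1}$$

Now put $Y=X^{I_m}$. For each dyadic $J$ with $|J|=2^{-n}>2^{-m}$, let $g_J$ be such a function for $Y^J$, and put $b^J=U_Yg_J^{(J)}$. By Lemma 3.3(1), scaling and (5.1),
$$\Omega_m^Y(b^J)=|J|\big(1+O(\|X\|)+O(2^{n-m})\big).$$
For small $\|X\|$, the sum of these numbers is at least $m/2-C$. This sum is also the mean of $\Omega_m^Y(\sum_J\sigma_Jb^J)$ over independent uniform signs $\sigma_J$. So we can choose signs such that $g=\sum_J\sigma_Jg_J^{(J)}$ and $b=U_Yg$ satisfy
$$\Omega^Y_m(b)\ge m/2-C.\tag{5.2}$$
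Put $B=U_Xg^{(I_m)}$, so that $B^{I_m}=b$. By Lemma 3.3(1) and (2), each entry of $\hat B$ is bounded by a geometric series. Lemma 3.2 then gives $\|B\|\le C$, uniformly in $m$. By (3.3), $XB$ is the velocity at $\epsilon=0$ of the polynomial curve $\epsilon\mapsto X[\epsilon g^{(I_m)}]$ in $\mathscr C^\alpha$.

*Step 2: the obstruction.* Suppose that $\mathscr C^\alpha$ is a $C^1$ submanifold near $X$. The vectors $XB$ form a bounded subset of its tangent space. A chart therefore provides rough paths
$$X^\epsilon=X+\epsilon XB+o(\epsilon),$$
where the error is uniform in $m$. Put $a=(\log(X^{-1}X^\epsilon))^{I_m}$. Then $a=\epsilon b+o(\epsilon)$ in $\mathcal B(\mathfrak g)$, again uniformly in $m$.

Chen's relation gives $e^{a_K}=e^{a_{K^-}\cdot Y_{K^+}}e^{a_{K^+}}$. Apply the Baker–Campbell–Hausdorff formula and then $\lambda$. Since $\eta_{\mathfrak g'}(Y,\lambda)\le4^{-m}$, we get
$$\lambda(a_K-a_{K^-}-a_{K^+})=\tfrac12\lambda[a_{K^-}\cdot Y_{K^+},a_{K^+}]+O(4^{-m}\epsilon)+O(\epsilon^3|K|).$$
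Sum over $|K|>2^{-m}$. The left side telescopes and is $O(\epsilon)$. Thus $|\Omega^Y_m(a)|\le C(1+m\epsilon^3)$.

On the other hand, $\Omega^Y_m(a)=\epsilon^2\Omega^Y_m(b)+m\,o(\epsilon^2)$. Use (5.2), divide by $m$ and let $m\to\infty$. This gives $\epsilon^2/2\le o(\epsilon^2)$, which is false for small $\epsilon$. ∎

### 5.2. Density

We first make a rough path non-degenerate at one scale without changing its total increment.

**Lemma 5.4.** *Let $\mathfrak m\ne0$. There is $\epsilon_0>0$ with the following property. For $0<\epsilon\le\epsilon_0$ and $Y\in\mathscr C^\alpha$ with $\|Y\|\le\epsilon_0$, there is $g:[0,1]\to\mathfrak g_{<N}$ such that*
$$\|g\|_\infty\le C\epsilon,\qquad Y[g]_{0,1}=Y_{0,1},\qquad\eta_{\mathfrak g'}(Y[g])\ge\epsilon/C.$$

*Proof.* Choose a basis $e_i=[\chi_i,\xi_i]$, $1\le i\le q$, of $\mathfrak m$ consisting of brackets of homogeneous elements. Fix $2q$ disjoint intervals. On them, Lemma 5.2 gives functions $g_i$ for $(\chi_i,\xi_i)$ and $g_i'$ for $(\xi_i,\chi_i)$. For $(z,\tau)\in\mathfrak g_{<N}\times\mathbb R^q$ put
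$$g(z,\tau)=\epsilon\sum_i\big((1+\tau_i)g_i+g_i'\big)+\epsilon^2z,\qquad\Theta(z,\tau)=\epsilon^{-2}\log\big(Y_{0,1}^{-1}Y[g(z,\tau)]_{0,1}\big)\in\mathfrak g'.$$
Expand $\Theta$ by (3.4). The linear terms in $g_i$ and $g_i'$ vanish. So do the quadratic cross terms between two of these functions: their supports are disjoint intervals, so each cross term is a bracket of two vanishing values of $L_Y$. Hence $\Theta$ is a polynomial of bounded degree, whose coefficients differ by $O(\|Y\|+\epsilon)$ from those of
$$\Theta_0(z,\tau)=z+\sum_i(\tau_i+\tfrac12\tau_i^2)e_i .$$
The map $\Theta_0$ is a local diffeomorphism at its zero $(0,0)$. So for small $\epsilon_0$, the map $\Theta$ has a zero in the unit ball at which $\|D\Theta^{-1}\|\le C$. Let $g$ be the corresponding function. It has the first two properties.

Let $\lambda=\langle e,\cdot\rangle$ for a unit vector $e\in\mathfrak m$. By (3.3) and the bound on $D\Theta^{-1}$, there is a $\mathfrak g_{<N}$-valued $f$ with $\|f\|_\infty\le C\epsilon$ and $L_{Y[g]}f=\epsilon^2e$. Therefore
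$$\epsilon^2=\int_0^1\lambda(f_r\cdot Y[g]_{r,1})\,dr\le C\epsilon\,\eta_{\mathfrak g'}(Y[g],\lambda).$$
This is the third property. ∎

*Proof of Theorem 1.2(3).* Openness was noted after Definition 2.5.

Suppose first that $\mathfrak m\ne0$. Regular paths are then uniformly rough, so it suffices to approximate a given $X$ by regular paths. We may assume $\|X\|\le\epsilon_0/2$. Fix a small $\epsilon>0$ and an integer $k\ge1$, and put $X_0=X$.

Given $X_n$ with $\|X_n\|\le\epsilon_0$, apply Lemma 5.4 to $X_n^I$ for each dyadic $I$ of length $2^{-nk}$. Call the resulting function $g_I$, and set
$$X_{n+1}=X_n\Big[\sum_Ig_I^{(I)}\Big].$$
Then $X_{n+1}^I=X_n^I[g_I]$. So $X_{n+1}$ and $X_n$ have the same increments over all dyadic intervals of length at least $2^{-nk}$. For smaller $J$, Lemma 3.3(2) shows that their dyadic data differ by at most $C\epsilon(2^{nk}|J|)^\alpha$.

Summing this geometric series, we find that the dyadic data of $X_{n+1}$ and $X$ differ by at most $C\epsilon$, where $C$ is independent of $n$ and $k$. By Lemma 3.1, $\|X_{n+1}-X\|\le C\epsilon$. For small $\epsilon$ the construction can therefore be continued indefinitely.

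Each entry of the dyadic data is eventually constant. By Lemma 3.1 the limit defines $X_\infty\in\mathscr C^\alpha$ with $\|X_\infty-X\|\le C\epsilon$. If $|I|=2^{-nk}$, then $X_\infty^I$ and $X_{n+1}^I$ agree on the grid of mesh $2^{-k}$. Hence they differ uniformly by at most $C2^{-k\alpha}$, and
$$\eta_{\mathfrak g'}(X_\infty^I)\ge\epsilon/C-C2^{-k\alpha}.$$
Choose $k$ so large that the right side is positive. By (2.2), $X_\infty$ is regular. Letting $\epsilon\to0$ proves density.

It remains to treat $\mathfrak m=0$, that is, $(N,d)=(2,1)$. Here every path is regular. The algebra $\mathfrak g$ is abelian, so the equations defining $\mathcal Z$ decouple by weight. As in the proof of Theorem 1.1, the numbers $\pi_1(\ell_{I^-}-\ell_{I^+})$ are free bounded coordinates. Replace by $\epsilon$ those of modulus less than $\epsilon$. This gives a uniformly rough path within distance $C\epsilon$ of $X$. ∎
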